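\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,mathrsfs,theorem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
{\theorembodyfont{\rmfamily}\newtheorem{remark}{Remark}}
{\theorembodyfont{\rmfamily}\newtheorem{example}{Example}}
\newenvironment{proof}{{\bf Proof.}}{\hfill$\square$\par\smallskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\vf}{\varphi}
\newcommand{\vk}{\varkappa}
\newcommand{\si}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\elle}{\mathscr L}
\newcommand{\B}{\mathscr B}
\newcommand{\D}{\mathscr D}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Criterion for the functional dissipativity of the plane Lam\'e operator with measurable coefficients}
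\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\small {\bf Abstract} We study the Dirichlet problem for the operator of plane elasticity with Lam\'e coefficients $(\lam,\mu)$ which are only measurable and take values in a given set $K$. We find an explicit condition, involving pairs of points of $K$, which is necessary and sufficient for all such operators to be $L^p$-dissipative or, more generally, dissipative with respect to a Young function. If $\lam+\mu\geq0$ on $K$, the $L^p$ condition is
$p\,(\lam_1+\mu_2)\leq 2\sqrt{p-1}\,(\lam_1+2\mu_1+\mu_2)$
for all $(\lam_1,\mu_1),(\lam_2,\mu_2)\in K$. This gives the exact interval of $L^p$-contractivity of the corresponding semigroups. It also shows that the smallness assumption in $BMO$ made in the known pointwise criterion cannot be dropped, even for smooth coefficients and constant Poisson ratio.
}

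\section{Introduction}

\subsection{Historical background}

An operator $E$ is called $L^p$-dissipative if the real part of
$$
\int_\Om\la Eu,u\ra\,|u|^{p-2}dx
$$
is nonpositive for all $u$ in its domain. This is the infinitesimal form of the statement that the $L^p$ norm of the solutions of $u'=Eu$ does not increase.

For scalar operators in divergence form whose complex matrix has a symmetric imaginary part, Cialdea and Maz'ya \cite{CM05} characterized this property by an algebraic inequality. The inequality is checked at each point separately, and no regularity of the coefficients is needed. A related pointwise condition is the $p$-ellipticity of Carbonaro and Dragi\v{c}evi\'c \cite{CD}. In \cite{CM20} Cialdea and Maz'ya replaced the power $|u|^{p-2}$ by a general function $\vf(|u|)$ and called the resulting property functional dissipativity. We use their definition.

Less is known for the operator of linear elasticity
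\begin{equation}\label{eq:E}
Eu=\dive\big(\lam\,(\dive u)\,I+\mu\,(\nabla u+(\nabla u)^t)\big),
\qquad \mu>0,\quad \lam+2\mu>0 .
\end{equation}
In the plane and for constant coefficients, it was proved in \cite{CM06} that \eqref{eq:E} is $L^p$-dissipative if and only if
\begin{equation}\label{eq:point}
\frac{|\lam+\mu|}{\lam+3\mu}\leq \si_p,
\qquad\text{where}\quad \si_p=\frac{2\sqrt{p-1}}{p}\,.
\end{equation}

Dindo\v{s}, Li and Pipher \cite{DLP} treated variable coefficients by rewriting \eqref{eq:E} as an operator with a different principal part and with first order terms controlled by $|\nabla\lam|+|\nabla\mu|$. In the plane the new principal part is $p$-elliptic under the strict form of \eqref{eq:point}.

The work closest to the present one is \cite{CM21}. There Cialdea and Maz'ya showed that the strict form of \eqref{eq:point}, required uniformly in $x$, characterizes strict dissipativity, and they obtained the same result for a class of functions $\vf$. Their theorem assumes that the $BMO$ seminorm of $\mu^2/(\lam+3\mu)$ is sufficiently small.

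For $p=2$ dissipativity just means that the elastic energy is nonnegative. This is obvious if $\lam+\mu\geq0$. Two-phase media in which one phase has $\lam+\mu<0$ were studied by Guti\'errez \cite{G} and by Briane and Francfort \cite{BF}. In these papers the threshold is a relation between $\lam+\mu$ in one phase and $\mu$ in the other.

\subsection{Measurable Lam\'e coefficients}

For $p\neq2$ the results above do not cover a composite material whose coefficients have jumps of a given size. Two questions remain. Is the pointwise condition \eqref{eq:point} sufficient for measurable coefficients, as happens in the scalar criterion of \cite{CM05}? If it is not, which condition on the values of $\lam$ and $\mu$ replaces it?

To formulate them precisely, fix a nonempty bounded set
\begin{equation}\label{eq:K}
K\subset\{(\lam,\mu)\in\R^2\ |\ \mu>0,\ \lam+2\mu>0\},
\end{equation}
which represents the available materials. Let $\Om\subset\R^2$ be a nonempty open set. We denote by $\mathscr E(K)$ the class of operators \eqref{eq:E} with measurable coefficients $(\lam,\mu):\Om\to K$. We want to know when every operator in $\mathscr E(K)$ is dissipative, that is, when dissipativity holds however the materials are arranged.

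\subsection{The main result}

Define
\begin{equation}\label{eq:kappa}
\vk(K)=\sup\,\max\left\{
\frac{|\lam_1+\mu_2|}{\lam_1+2\mu_1+\mu_2},\
\frac{|\lam_1-\lam_2|}{\lam_1+2\mu_1+\lam_2+2\mu_2},\
\frac{|\mu_1-\mu_2|}{\mu_1+\mu_2}\right\},
\end{equation}
where the supremum is taken over all $(\lam_1,\mu_1),(\lam_2,\mu_2)\in K$. We prove that all operators in $\mathscr E(K)$ are dissipative with respect to $\vf$ if and only if
\begin{equation}\label{eq:main}
\vk(K)\leq \frac{2\sqrt{\vf(s)\,(s\,\vf(s))'}}{\vf(s)+(s\,\vf(s))'}
\qquad\text{for every } s>0 .
\end{equation}
For $\vf(s)=s^{p-2}$ this is the inequality $\vk(K)\leq\si_p$. If $\lam+\mu\geq0$ on $K$, only the first quotient in \eqref{eq:kappa} matters, and the $L^p$ criterion becomes
\begin{equation}\label{eq:two}
\frac{\lam_1+\mu_2}{\lam_1+2\mu_1+\mu_2}\leq\si_p
\qquad\text{for all }(\lam_1,\mu_1),(\lam_2,\mu_2)\in K .
\end{equation}
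Condition \eqref{eq:point} is the case of \eqref{eq:two} in which the two points coincide.

The first question therefore has a negative answer. For instance, if $\lam=\mu$ and $p=10$, then \eqref{eq:point} holds strictly, since $1/2<3/5$. Nevertheless all the operators with $1\leq\mu\leq H$ are $L^{10}$-dissipative only when $H\leq2$, even if $\mu$ is required to be smooth.

Condition \eqref{eq:main} is a criterion for the class $\mathscr E(K)$. We show that it is also the exact condition for an individual operator in two cases: for a periodic checkerboard and, when $K$ is compact and $\Om$ is bounded, for a generic element of $\mathscr E(K)$. It need not be necessary for a particular operator with slowly varying coefficients, to which \cite{CM21} applies. In dimension greater than two we obtain only the necessity of \eqref{eq:main}.

The sufficiency is proved by adding a multiple of the Jacobian to the form. This is the translation method of the theory of composites (see \cite{M}), and it is used in \cite{BF,CM06,CM21,DLP,G}. The main point is that a \emph{constant} multiple already gives the best possible result for every $\vf$. We prove this by means of a piecewise affine displacement on a checkerboard, related to the rotating squares mechanism of Grima and Evans \cite{GE}.

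\subsection{Structure of the paper}

Section \ref{sec:prelim} contains the definitions. In Section \ref{sec:form} we compute the relevant quadratic form and attach two intervals to each material. Section \ref{sec:check} gives the test functions which are used when two of these intervals are disjoint. Sufficient conditions for a single operator are obtained in Section \ref{sec:suff}. In Section \ref{sec:main} we prove the criterion, apply it to semigroups and discuss some examples.

\section{Preliminaries and notations}\label{sec:prelim}

All functions are real valued. By $\mathring H^1(\Om)$ we mean the closure of $C_0^\infty(\Om)$ in $H^1(\Om)$. For $u=(u_1,u_2)$, the matrix $\nabla u$ has the entry $\partial_ju_h$ in row $h$ and column $j$. The symbol $\la\cdot,\cdot\ra$ stands for the Euclidean product of vectors or of matrices.

For matrices $F$ and $G$ we put
\begin{gather*}
\B(F,G)=\lam\,\tr F\,\tr G+\mu\,\la F+F^t,G\ra,\\
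\D(F,G)=\tr F\,\tr G-\tr(FG).
\end{gather*}
The bilinear form of the operator \eqref{eq:E} is
$$
\elle(u,w)=\int_\Om\B(\nabla u,\nabla w)\,dx .
$$

Throughout the paper $\vf\in C^1((0,+\infty))$ is a positive function such that
$$
(s\,\vf(s))'>0\quad(s>0),\qquad \lim_{s\to0^+}s\,\vf(s)=0 .
$$
No growth condition is imposed. The associated Young function is $\Phi(s)=\int_0^st\,\vf(t)\,dt$. The product $\vf(|u|)\,u$ is understood to be zero where $u=0$.

We call $u$ \emph{admissible} if both $u$ and $\vf(|u|)\,u$ belong to $[\mathring H^1(\Om)]^2$. The operator $E$ is \emph{$L^\Phi$-quasi-dissipative} if there is a constant $C$ such that
\begin{equation}\label{eq:def}
\elle(u,\vf(|u|)\,u)\geq-C\int_\Om\vf(|u|)\,|u|^2dx
\end{equation}
for every admissible $u$. It is \emph{$L^\Phi$-dissipative} if one can take $C=0$. When $\vf(s)=s^{p-2}$, $1<p<\infty$, we write $L^p$ instead of $L^\Phi$.

Finally we set
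$$
r(s)=\frac{(s\,\vf(s))'}{\vf(s)},\qquad
\si(s)=\frac{2\sqrt{r(s)}}{1+r(s)},\qquad
\si_0=\inf_{s>0}\si(s).
$$
Then $0<\si(s)\leq1$, and \eqref{eq:main} reads $\vk(K)\leq\si_0$. In the $L^p$ case $r(s)=p-1$ and $\si(s)=\si_p$.

\section{A quadratic form and related intervals}\label{sec:form}

\subsection{A lemma concerning admissible functions}

For $r>0$ and a unit vector $\om$ let
$$
M(r,\om)=I+(r-1)\,\om\otimes\om .
$$
The differential of the map $y\mapsto\vf(|y|)\,y$ at the point $y=s\,\om$, $s>0$, is $\vf(s)\,M(r(s),\om)$.

\begin{lemma}\label{lem:sob}
Let $u$ be admissible and $w=\vf(|u|)\,u$. Then
\begin{equation}\label{eq:chain}
\nabla w=\vf(|u|)\,M\big(r(|u|),u/|u|\big)\,\nabla u
\end{equation}
almost everywhere on $\{u\neq0\}$, and $\nabla u=0$ almost everywhere on $\{u=0\}$. For every bounded Lipschitz function $\tau$ we have
\begin{equation}\label{eq:null}
\int_\Om\tau\,\D(\nabla u,\nabla w)\,dx
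=-\int_\Om\la\nabla\tau,\ w\dive u-(\nabla u)\,w\ra\,dx .
\end{equation}
\end{lemma}
\begin{proof}
The gradients of two Sobolev functions agree almost everywhere on the set where the functions agree. This gives the assertion on $\{u=0\}$. For an integer $j\geq2$ choose a compactly supported $C^1$ map $T_j$ which equals $\vf(|y|)\,y$ for $1/j\leq|y|\leq j$. The usual chain rule applies to $T_j(u)$, and $w=T_j(u)$ on $\{1/j<|u|<j\}$. Hence \eqref{eq:chain} holds almost everywhere on each of these sets.

For any two vectors $u,w\in[C_0^\infty(\Om)]^2$ a direct computation gives
$$
\D(\nabla u,\nabla w)=\dive\big(w\dive u-(\nabla u)\,w\big),
$$
and \eqref{eq:null} follows. Both sides of \eqref{eq:null} are continuous bilinear forms on $[\mathring H^1(\Om)]^2$, so the identity extends by density.
\end{proof}

\subsection{The quadratic form}

\begin{lemma}\label{lem:alg}
Let $r>0$, $\si=2\sqrt r/(1+r)$, $|\om|=1$, and let $O$ be an orthogonal matrix with $O\om=(1,0)^t$. Given a matrix $F$, put $G=M(r,\om)F$ and define $a,b,c,d$ by
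\begin{equation}\label{eq:abcd}
O\,F\,O^t=S\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad S=\diag(r^{-1/2},1).
\end{equation}
Then, for every $\tau\in\R$,
\begin{equation}\label{eq:form}
\begin{aligned}
\B(F,G)-\tau\,\D(F,G)={}&(\lam+2\mu)(a^2+d^2)+\frac2\si\,(\lam-\tau)\,ad\\
&+\mu\,(b^2+c^2)+\frac2\si\,(\mu+\tau)\,bc .
\end{aligned}
\end{equation}
If $0\leq\vartheta\leq\si$ and
\begin{equation}\label{eq:tau}
|\lam-\tau|\leq\vartheta\,(\lam+2\mu),\qquad|\mu+\tau|\leq\vartheta\,\mu ,
\end{equation}
then
\begin{equation}\label{eq:lower}
\B(F,G)-\tau\,\D(F,G)\geq\Big(1-\frac\vartheta\si\Big)\min\{\mu,\lam+2\mu\}\,\min\{1,r\}\,|F|^2 .
\end{equation}
\end{lemma}
\begin{proof}
The forms $\B$ and $\D$ do not change if both arguments are conjugated by $O$. We may therefore assume that
$$
F=\begin{pmatrix}a/\sqrt r&b/\sqrt r\\c&d\end{pmatrix},\qquad
G=\begin{pmatrix}a\sqrt r&b\sqrt r\\c&d\end{pmatrix}.
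$$
Since $\sqrt r+1/\sqrt r=2/\si$, we find
\begin{gather*}
\tr F\,\tr G=a^2+d^2+\frac2\si\,ad,\qquad
\la F,G\ra=a^2+b^2+c^2+d^2,\\
\la F^t,G\ra=\tr(FG)=a^2+d^2+\frac2\si\,bc .
\end{gather*}
These equalities give \eqref{eq:form}. Inequality \eqref{eq:lower} follows from $2|ad|\leq a^2+d^2$, $2|bc|\leq b^2+c^2$ and $a^2+b^2+c^2+d^2\geq\min\{1,r\}\,|F|^2$.
\end{proof}

\subsection{The intervals of a material}

For $k=(\lam,\mu)$ and $\vartheta\geq0$ we call
$$
\big[\lam-\vartheta(\lam+2\mu),\ \lam+\vartheta(\lam+2\mu)\big],
\qquad
\big[-\mu-\vartheta\mu,\ -\mu+\vartheta\mu\big]
$$
the first and the second \emph{$\vartheta$-interval} of $k$. Condition \eqref{eq:tau} says that $\tau$ lies in both.

\begin{lemma}\label{lem:int}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] $\vk(K)\leq\vartheta$;
\item[(ii)] any two $\vartheta$-intervals of points of $K$ intersect;
\item[(iii)] there is $\tau\in\R$ such that \eqref{eq:tau} holds for all $(\lam,\mu)\in K$.
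\end{enumerate}
If $\lam+\mu\geq0$ on $K$ and $\vartheta\leq1$, they are also equivalent to
\begin{equation}\label{eq:reduced}
\lam_1+\mu_2\leq\vartheta\,(\lam_1+2\mu_1+\mu_2)
\qquad\text{for all }(\lam_1,\mu_1),(\lam_2,\mu_2)\in K .
\end{equation}
\end{lemma}
\begin{proof}
Two closed intervals intersect exactly when the distance between their centres does not exceed the sum of their radii. The three quotients in \eqref{eq:kappa} correspond to the three possible types of pairs, so (i) and (ii) are equivalent. Statement (ii) means that no left endpoint exceeds a right endpoint. In that case the supremum of the left endpoints is a number $\tau$ as in (iii). Clearly (iii) implies (ii).

The left endpoint of the first interval of $(\lam,\mu)$ exceeds that of the second by $(1-\vartheta)(\lam+\mu)$. For the right endpoints the difference is $(1+\vartheta)(\lam+\mu)$. If both differences are nonnegative, it is enough to compare the left endpoints of the first intervals with the right endpoints of the second ones. This comparison is \eqref{eq:reduced}.
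\end{proof}

\section{A lemma on checkerboards}\label{sec:check}

Let $Z(t)$ be the distance from $t$ to the set of even integers, so that $Z'=\pm1$ almost everywhere. Given two points $k_1,k_2\in K$, define the checkerboard
\begin{equation}\label{eq:board}
k(y)=\begin{cases}
k_1&\text{if } Z'(y_1)\,Z'(y_2)=-1,\\
k_2&\text{if } Z'(y_1)\,Z'(y_2)=1 .
\end{cases}
\end{equation}
The case $k_1=k_2$ is allowed. We denote by $\elle_n$ the form with coefficients $(\lam(x),\mu(x))=k(nx)$.

\begin{lemma}\label{lem:check}
Suppose that, for some $s>0$, a $\si(s)$-interval of $k_1$ and a $\si(s)$-interval of $k_2$ are disjoint. Then, for every disc $U$, there is a uniformly bounded sequence of vectors $u_n$ with compact support in $U$ such that, for large $n$, the functions $u_n$ and $\vf(|u_n|)\,u_n$ are Lipschitz, and
\begin{equation}\label{eq:minusinf}
\lim_{n\to\infty}\elle_n(u_n,\vf(|u_n|)\,u_n)=-\infty .
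\end{equation}
\end{lemma}
\begin{proof}
Write $r=r(s)$ and $\si=\si(s)$. Suppose first that the interval of $k_1$ lies to the right of the interval of $k_2$. Let $\alpha$ be the left endpoint of the former and $\beta$ the right endpoint of the latter, so that $\beta<\alpha$.

\textit{A periodic displacement.}
Denote by $Q$ the right-hand side of \eqref{eq:form} with $\tau=0$, regarded as a function of the matrix with entries $a,b,c,d$. Then
\begin{align*}
Q\begin{pmatrix}1&0\\0&-1\end{pmatrix}&=-\frac2\si\,\big(\lam-\si(\lam+2\mu)\big),&
Q\begin{pmatrix}0&1\\1&0\end{pmatrix}&=-\frac2\si\,(-\mu-\si\mu),\\
Q\begin{pmatrix}1&0\\0&1\end{pmatrix}&=\frac2\si\,\big(\lam+\si(\lam+2\mu)\big),&
Q\begin{pmatrix}0&1\\-1&0\end{pmatrix}&=\frac2\si\,(-\mu+\si\mu).
\end{align*}
The first line contains two reflections and the two left endpoints. The second line contains two rotations and the two right endpoints. Hence there are a reflection $X$ and a rotation $Y$ such that
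\begin{equation}\label{eq:XY}
Q(X)=-\frac{2\alpha}\si\ \text{ for }(\lam,\mu)=k_1,\qquad
Q(Y)=\frac{2\beta}\si\ \text{ for }(\lam,\mu)=k_2 .
\end{equation}

The matrix $Y^tX$ is a reflection, so $Y^tX=O\,\diag(1,-1)\,O^t$ for some orthogonal matrix $O$. With $S$ as in \eqref{eq:abcd}, put
\begin{equation}\label{eq:V}
\om=O^t\begin{pmatrix}1\\0\end{pmatrix},\qquad
V(y)=O^tS\,Y\,O\begin{pmatrix}Z(y_1)\\Z(y_2)\end{pmatrix}.
\end{equation}
The function $V$ is periodic and Lipschitz, and
$$
O\,\nabla V(y)\,O^t=S\,Y\,O\,\diag\big(Z'(y_1),Z'(y_2)\big)\,O^t .
$$
This matrix equals $\pm SX$ where $Z'(y_1)Z'(y_2)=-1$, and $\pm SY$ where $Z'(y_1)Z'(y_2)=1$. Consider the periodic function
$$
q(y)=\B\big(\nabla V(y),\,M(r,\om)\nabla V(y)\big),
$$
computed with the coefficients $k(y)$. By \eqref{eq:form} and \eqref{eq:XY}, it equals $-2\alpha/\si$ on one half of the squares and $2\beta/\si$ on the other half. Its mean value is $(\beta-\alpha)/\si<0$.

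If the two intervals are in the opposite order, we interchange $k_1$ and $k_2$ in the choice of $\alpha,\beta,X,Y$, and we replace $Z(y_2)$ by $-Z(y_2)$ in \eqref{eq:V}. The mean value of $q$ is again $(\beta-\alpha)/\si<0$.

\textit{The test functions.}
Let $g:[0,+\infty)\to[0,+\infty)$ be the inverse of the function $t+t\,\vf(t)$. Since the derivative of the latter is greater than $1$, the function $g$ is Lipschitz. Take a disc $U'$ whose closure lies in $U$ and a nonnegative $\zeta\in C_0^\infty(U)$ equal to $s+s\,\vf(s)$ on $U'$. Put $u_0=g(\zeta)\,\om$. Then $u_0=s\,\om$ on $U'$, and both $u_0$ and
$$
\vf(|u_0|)\,u_0=(\zeta-g(\zeta))\,\om
$$
are Lipschitz with compact support in $U$.

Fix $\eta\in C_0^\infty(U')$, $\eta\not\equiv0$, and define
$$
u_n(x)=u_0(x)+n^{-1/2}\,\eta(x)\,V(nx),\qquad w_n=\vf(|u_n|)\,u_n .
$$
On $U'$ we have $u_n\to s\,\om$ uniformly. Thus, for large $n$, the values of $u_n$ on $U'$ stay in a compact set not containing the origin, and $w_n$ is Lipschitz.

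Outside $U'$ the functions $u_n$ and $w_n$ do not depend on $n$. The contribution of $U\setminus U'$ to $\elle_n(u_n,w_n)$ is therefore bounded. On $U'$ we obtain from \eqref{eq:chain}
\begin{align*}
n^{-1/2}\,\nabla u_n&=\eta(x)\,(\nabla V)(nx)+o(1),\\
n^{-1/2}\,\nabla w_n&=\vf(s)\,\eta(x)\,M(r,\om)\,(\nabla V)(nx)+o(1),
\end{align*}
where the remainders tend to zero in $L^\infty(U')$. Consequently
$$
\frac1n\,\elle_n(u_n,w_n)=\vf(s)\int_{U'}\eta^2(x)\,q(nx)\,dx+o(1)
\ \longrightarrow\ \vf(s)\,\frac{\beta-\alpha}{\si}\int_{U'}\eta^2dx<0 ,
$$
and \eqref{eq:minusinf} follows.
\end{proof}

\section{The functional dissipativity}\label{sec:suff}

We now give two sufficient conditions for a single operator.

\begin{lemma}\label{lem:suff}
If $E\in\mathscr E(K)$ and $\vk(K)\leq\si_0$, then $E$ is $L^\Phi$-dissipative.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:int} there is a constant $\tau$ such that \eqref{eq:tau} holds throughout $\Om$ with $\vartheta=\si_0$. Let $u$ be admissible and $w=\vf(|u|)\,u$. Since $\tau$ is constant, \eqref{eq:null} gives
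$$
\elle(u,w)=\int_\Om\big[\B(\nabla u,\nabla w)-\tau\,\D(\nabla u,\nabla w)\big]\,dx .
$$
The integrand vanishes almost everywhere on $\{u=0\}$. On $\{u\neq0\}$ it is nonnegative by \eqref{eq:chain} and \eqref{eq:lower}, because $\si_0\leq\si(|u|)$.
\end{proof}

For quasi-dissipativity it is enough to compare materials which occur near the same point. Let $K_\delta(x)$ be the essential range of $(\lam,\mu)$ on $\{y\in\Om\ |\ |y-x|<\delta\}$, and put $K(x)=\bigcap_{\delta>0}K_\delta(x)$.

\begin{lemma}\label{lem:local}
Let $\Om$ be bounded, $K$ compact and $E\in\mathscr E(K)$. If $\vk(K(x))<\si_p$ for every $x\in\overline\Om$, then $E$ is $L^p$-quasi-dissipative.
\end{lemma}
\begin{proof}
The quotients in \eqref{eq:kappa} are continuous on $K\times K$. By compactness, $\vk(K_\delta(x))\to\vk(K(x))$ as $\delta\to0$. Hence there are a number $\vartheta<\si_p$ and finitely many discs $U_j$ covering $\overline\Om$, with constants $\tau_j$, such that \eqref{eq:tau} holds with $\tau=\tau_j$ almost everywhere in $\Om\cap U_j$.

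Let $\{\chi_j\}$ be a smooth partition of unity on $\overline\Om$ subordinate to this covering, and put $\tau=\sum\tau_j\chi_j$. The inequalities \eqref{eq:tau} are convex in $\tau$, so they hold almost everywhere for this function. Let $u$ be admissible and $w=|u|^{p-2}u$. By \eqref{eq:chain}, \eqref{eq:null} and \eqref{eq:lower},
$$
\elle(u,w)\geq c\int_{\{u\neq0\}}|u|^{p-2}|\nabla u|^2dx-C\int_\Om|u|^{p-1}|\nabla u|\,dx
\geq-\frac{C^2}{4c}\int_\Om|u|^pdx ,
$$
with positive constants $c$ and $C$ independent of $u$.
\end{proof}

\section{A necessary and sufficient condition}\label{sec:main}

\begin{theorem}\label{th:main}
Let $\Om\subset\R^2$ be a nonempty open set and let $K$ be a nonempty bounded set satisfying \eqref{eq:K}. The following statements are equivalent:
\begin{enumerate}
\item[(a)] every operator in $\mathscr E(K)$ is $L^\Phi$-dissipative;
\item[(b)] every operator in $\mathscr E(K)$ for which $(\lam,\mu)$ takes at most two values is $L^\Phi$-quasi-dissipative;
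\item[(c)] condition \eqref{eq:main} holds.
\end{enumerate}
If $K$ is convex, they are also equivalent to
\begin{enumerate}
\item[(d)] every operator in $\mathscr E(K)$ with coefficients in $C^\infty(\R^2)$ is $L^\Phi$-dissipative.
\end{enumerate}
\end{theorem}
\begin{proof}
\textit{Sufficiency.} By Lemma \ref{lem:suff}, (c) implies (a). It is clear that (a) implies (b) and (d).

\textit{Necessity.} Suppose that (c) fails, so that $\vk(K)>\si(s)$ for some $s>0$. By Lemma \ref{lem:int} there are $k_1,k_2\in K$ satisfying the hypothesis of Lemma \ref{lem:check}. The functions $u_n$ of that lemma are uniformly bounded and $t\,\vf(t)$ is increasing. Hence the integrals of $\vf(|u_n|)\,|u_n|^2$ are bounded.

Choose pairwise disjoint discs $U_1,U_2,\dots$ in $\Om$. For each $j$, Lemma \ref{lem:check} provides an integer $n_j$ and an admissible $v_j$ supported in $U_j$ such that
\begin{equation}\label{eq:vj}
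\elle_{n_j}(v_j,\vf(|v_j|)\,v_j)<-j\int_\Om\vf(|v_j|)\,|v_j|^2dx .
\end{equation}
Let $(\lam(x),\mu(x))$ be equal to $k(n_jx)$ in $U_j$ and to $k_1$ outside these discs. By \eqref{eq:vj}, the corresponding operator satisfies \eqref{eq:def} for no constant $C$. Thus (b) fails.

If $K$ is convex, the mollifications of $k(n_1x)$ take values in $K$, are uniformly bounded and converge to $k(n_1x)$ almost everywhere. By dominated convergence, the form evaluated at $(v_1,\vf(|v_1|)\,v_1)$ is negative for one of them. Thus (d) fails too.
\end{proof}

The next result shows that \eqref{eq:main} is also the exact condition for many individual operators.

\begin{theorem}\label{th:ind}
{\rm(i)} Let $\Om=\R^2$ and let $E$ have the coefficients \eqref{eq:board}. Then $E$ is $L^\Phi$-dissipative if and only if \eqref{eq:main} holds for $K=\{k_1,k_2\}$.

{\rm(ii)} Let $\Om$ be bounded and $K$ compact, and give $\mathscr E(K)$ the complete metric induced by the $L^1(\Om)$ distance between the coefficients. If \eqref{eq:main} fails, the $L^\Phi$-quasi-dissipative operators form a set of the first category in $\mathscr E(K)$.
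\end{theorem}
\begin{proof}
(i) Only the necessity has to be proved. If \eqref{eq:main} fails, two of the $\si(s)$-intervals of $k_1$ and $k_2$ are disjoint for some $s$. Suppose that both belong to the same point. Then we apply Lemma \ref{lem:check}, with constant coefficients, in a disc contained in one of the corresponding squares.

Suppose now that one interval belongs to $k_1$ and the other to $k_2$. Take $u_n$ from Lemma \ref{lem:check} and put $u(y)=u_n(y/n)$. In two dimensions the change of variables gives
$$
\elle(u,\vf(|u|)\,u)=\elle_n(u_n,\vf(|u_n|)\,u_n),
$$
and this is negative for large $n$.

(ii) Let $\mathscr E_j$ be the set of operators satisfying \eqref{eq:def} with $C=j$. For a fixed admissible $u$, the left-hand side of \eqref{eq:def} depends continuously on the coefficients, by dominated convergence. Hence $\mathscr E_j$ is closed. Any operator can be moved out of $\mathscr E_j$ by replacing its coefficients, in an arbitrarily small disc, with a checkerboard as in \eqref{eq:vj}. Therefore each $\mathscr E_j$ is nowhere dense.
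\end{proof}

\begin{remark}
Lemma \ref{lem:check} remains true in $\R^N$, $N\geq3$, with balls in place of discs. One lets $k$ and $V$ depend on the first two variables and completes $\om$ and $V$ by zero components. The function $q$ does not change. Hence \eqref{eq:main} is necessary for (a) and (b) in every dimension. We do not claim its sufficiency for $N\geq3$.
\end{remark}

We turn to semigroups. Let $K$ be compact and $\vk(K)<1$. By \eqref{eq:reduced}, the latter inequality is automatic if $\lam+\mu\geq0$ on $K$. Using \eqref{eq:null} and \eqref{eq:lower} with $r=1$ and $\vartheta=\vk(K)$, we get
$$
\elle(u,u)\geq c\int_\Om|\nabla u|^2dx,\qquad u\in[\mathring H^1(\Om)]^2,
$$
with $c>0$. Thus each $E\in\mathscr E(K)$, with the Dirichlet condition, generates a self-adjoint semigroup $e^{tE}$ in $[L^2(\Om)]^2$. We write $\|u\|_p^p=\int_\Om|u|^pdx$.

\begin{corollary}\label{co:semi}
Let $K$ be compact, $\vk(K)<1$ and $1<p<\infty$. If
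\begin{equation}\label{eq:range}
\Big|1-\frac2p\Big|\leq\sqrt{1-\vk(K)^2},
\end{equation}
then $\|e^{tE}f\|_p\leq\|f\|_p$ for all $E\in\mathscr E(K)$, $t>0$ and $f\in L^2\cap L^p$. If \eqref{eq:range} fails, there is $E\in\mathscr E(K)$ for which no estimate $\|e^{tE}f\|_p\leq e^{Ct}\|f\|_p$ holds for all such $t$ and $f$.
\end{corollary}
\begin{proof}
Since $\si_p^2=1-(1-2/p)^2$, condition \eqref{eq:range} means that $\vk(K)\leq\si_p$. It does not change when $p$ is replaced by $p/(p-1)$. The semigroup is self-adjoint, so we may assume $p\geq2$.

Suppose that \eqref{eq:range} holds. For $\ep>0$ let
$$
\vf_\ep(s)=\Big(\frac{s}{1+\ep s}\Big)^{p-2},\qquad
\Phi_\ep(s)=\int_0^st\,\vf_\ep(t)\,dt .
$$
For this function $r(s)=1+(p-2)/(1+\ep s)$ lies in $[1,p-1]$, and hence $\si(s)\geq\si_p$. The map $y\mapsto\vf_\ep(|y|)\,y$ is Lipschitz. Therefore every element of $[\mathring H^1(\Om)]^2$ is admissible, and the functional $\int_\Om\Phi_\ep(|u|)\,dx$ is continuously differentiable on $L^2$. For $u(t)=e^{tE}f$ and $t>0$, Lemma \ref{lem:suff} gives
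$$
\frac{d}{dt}\int_\Om\Phi_\ep(|u|)\,dx=-\elle(u,\vf_\ep(|u|)\,u)\leq0 .
$$
We integrate in $t$ and let $\ep\to0$. Monotone convergence yields $\|u(t)\|_p\leq\|f\|_p$.

Conversely, suppose that $\|e^{tE}f\|_p\leq e^{Ct}\|f\|_p$. Let $u$ be admissible and $w=|u|^{p-2}u$. Then $\|u\|_p^p=\int_\Om\la u,w\ra\,dx$ is finite, and H\"older's inequality gives
$$
\frac1t\int_\Om\la u-e^{tE}u,w\ra\,dx\geq\frac{1-e^{Ct}}{t}\,\|u\|_p^p .
$$
Both $u$ and $w$ lie in the domain of the form. By the spectral theorem, the left-hand side tends to $\elle(u,w)$ as $t\to0^+$. Hence $E$ is $L^p$-quasi-dissipative, and the last assertion follows from Theorem \ref{th:main}.
\end{proof}

We conclude with some examples. In the first three $\lam+\mu\geq0$ on $K$, so the criterion is \eqref{eq:reduced} with $\vartheta=\si_0$.

\begin{example}
Suppose that only the bounds $\lam_-\leq\lam\leq\lam_+$ and $0<\mu_-\leq\mu\leq\mu_+$ are known, where $\lam_-+\mu_-\geq0$. All the operators with these bounds are $L^\Phi$-dissipative if and only if
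$$
\frac{\lam_++\mu_+}{\lam_++\mu_++2\mu_-}\leq\si_0 .
$$
\end{example}

\begin{example}
Let $\mu$ be constant and let $\lam\geq-\mu$ be any bounded measurable function. Then \eqref{eq:two} coincides with \eqref{eq:point}. In this case the pointwise condition is sufficient, with no assumption on the oscillation of $\mu^2/(\lam+3\mu)$.
\end{example}

\begin{example}
Let the Poisson ratio $\nu<1/2$ be constant, so that $\lam=2\nu\mu/(1-2\nu)$, and let $1\leq\mu\leq H$. The left-hand side of \eqref{eq:point} equals $1/(3-4\nu)$, whatever the function $\mu$ is. Suppose that $p\neq2$ and $(3-4\nu)\,\si_p>1$, so that \eqref{eq:point} holds strictly and uniformly. Condition \eqref{eq:two} becomes
\begin{equation}\label{eq:contrast}
H\leq1+\frac{(3-4\nu)\,\si_p-1}{(1-2\nu)(1-\si_p)}\,.
\end{equation}
Here $K$ is a segment. By Theorem \ref{th:main}, for every larger $H$ there is a smooth $\mu$ with $1\leq\mu\leq H$ for which $E$ is not $L^p$-dissipative. Thus the smallness assumption of \cite{CM21} cannot be dropped.

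The right-hand side of \eqref{eq:contrast} tends to $1$ as $\si_p$ decreases to $1/(3-4\nu)$. Hence the permitted oscillation must tend to zero as $p$ approaches an endpoint of the range \eqref{eq:point}.
\end{example}

\begin{example}
Let $\vf(s)=(1+9s^2)/(1+s^2)$. Then
$$
r(s)=1+\frac{16}{s^{-2}+10+9s^2}
$$
takes values in $(1,2]$ and attains the value $2$ at $s=1/\sqrt3$. Therefore $\si_0=2\sqrt2/3$. Although $\Phi(s)$ is comparable to $s^2$, the criterion is the same as for $L^3$.
\end{example}

\begin{example}
Let $\Phi(s)=\exp(s^2)-1$, i.e. $\vf(s)=2\exp(s^2)$. Then $r(s)=1+2s^2$ and $\si_0=0$. All the operators in $\mathscr E(K)$ are $L^\Phi$-dissipative if and only if $K$ consists of a single point $(-\mu,\mu)$, in which case $E=\mu\Delta$.
\end{example}

\end{document}
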